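\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}

\title{Efficiency in repeated bilateral trade:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of \citet{lamba} that determines when a buyer and a seller with Markovian private information can trade efficiently in every period, with voluntary participation and a balanced budget. The proof has two parts. First, iterating one inequality shows that information rents must be at least as steep as in the repeated Vickrey--Clarke--Groves mechanism. This gives necessity. Second, one explicit price gives sufficiency, for interim and ex post budget balance at once. The argument is self-contained, covers finite and infinite horizons, and assumes no bound on transfers.
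\end{abstract}

\section{Introduction}

Can a long relationship pay for its own information rents? A single encounter typically cannot, as \citet{ms} showed. For repeated trade with finitely many Markov types, \citet[Theorem 1]{lamba} gives an exact answer. Run the Vickrey--Clarke--Groves (VCG) mechanism in every period, and charge fees that leave each agent's worst type with nothing after every history. Efficient trade is compatible with incentives, participation and budget balance precisely when this mechanism never expects a deficit. It does not matter whether the budget must balance in each transaction or only in present value after each history.

Why does this need an argument? With finitely many types, incentive constraints leave some slack, so the allocation does not determine the rents. A designer might hope to use tomorrow's slack to relax today's constraints. To exclude this, the original proof sets up a relaxed program for every history. It shows that the constraints bind at an optimum by propagating a perturbation backward through the history (Lemma 6 there), and matches the solution with the mechanism above (Lemmas 4 and 5). It then reaches ex post budget balance through a history-dependent payoff equivalence result and two successive changes of the transfers (Lemmas 1 and 3, and Proposition 1).

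The first contribution of this paper is to replace the optimization by a comparison. Subtract the buyer's VCG utility from his utility in any other efficient mechanism. I show that the difference increases with his type. The reason is that any failure of monotonicity today must come from a failure tomorrow, and discounting shrinks such failures to zero. Participation of the lowest type then gives the required lower bound on rents. No optimal mechanism has to be found or shown to exist.

The second contribution is to reduce the converse to a formula. The buyer pays the seller the VCG price, plus a fee that telescopes over time, plus a term with mean zero. Under this price each agent's expected payoff from every strategy is the VCG payoff plus a constant, so incentives and participation can be read off directly.\\

\noindent{\bf Related Literature.} The theorem, interim budget balance and the min-max mechanism are all due to \citet{lamba}, which contains the only earlier proof I know of. Testing feasibility against a VCG mechanism with fees is the static method of \citet{mm}, \citet{williams} and \citet{kp}. Lamba credits the adjustment of VCG prices to a finite grid to \citet{km}; see also \citet{fsv} on static trade with finitely many types.

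In repeated trade, \citet{am} treat types that are independent over time. \citet{st} characterize efficiency with persistent types when the budget need only balance ex ante, and \citet{yoon} proves a possibility result for patient agents under the same requirement. With a continuum of types, rents are determined by the envelope formula of \citet{pst}, whose discrete counterpart for binding local constraints appears in \citet{bl}. The comparison in Lemma \ref{l_compare} takes the place of such formulas. It adapts a standard device of dynamic programming, which is to find a closed set of functions that the recursion preserves \citep[Chapter 3]{slp}.

The sufficiency half compresses Lamba's construction, and its ingredients are not new. The fee is his history-dependent translation of utilities, written in the telescoping form known as potential-based shaping \citep{nhr}. The mean-zero term is the balancing device of \citet{agv}, in the dynamic form of \citet{as}. No result from these papers is used without proof.

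\section{Model}

The setting is that of \citet{lamba}. A buyer (he) and a seller (she) may trade one unit of a perishable good in each period $t=1,\dots,T$, where $T\le\infty$. They share a discount factor $\delta\in[0,1]$, with $\delta<1$ if $T=\infty$. The buyer privately observes his current value in $\V=\{v_1<\dots<v_N\}$, and the seller her current cost in $\C=\{c_1<\dots<c_M\}$. The two sets are disjoint. Write $\underline v=v_1$ and $\overline c=c_M$.

Values and costs follow independent Markov chains. The priors $f,g$ and the transition probabilities $f(\cdot|\cdot),g(\cdot|\cdot)$ are strictly positive. Both chains satisfy first-order stochastic dominance: a higher type today shifts tomorrow's type upward. With $(P\phi)(v)=\sum_{z\in\V}f(z|v)\phi(z)$, this means that
\begin{equation}\label{e_fosd}
\phi \text{ is increasing}\quad\Longrightarrow\quad P\phi\text{ is increasing},
\end{equation}
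and likewise for the seller. Monotonicity is always meant in the weak sense.\footnote{A footnote in \citet[Section 2]{lamba} describes the seller's transition distribution $G(c'|c)$ as increasing in $c$. This agrees with the assumption here if $G$ is read as an upper tail. The direction used here is the one in that paper's examples and proofs, and Section \ref{s_direction} shows that the theorem fails under the opposite one.}

In each period the agents report their types simultaneously, and the reports then become public. A history $h$ is a finite sequence of pairs of reports, and $(h,v,c)$ is its extension by one period. Let $H$ be the set of histories of length less than $T$, including the empty one. For each $h\in H$ and reports $(v,c)$, a mechanism specifies a probability of trade $p$, a payment $x_B(v,c|h)$ by the buyer, and a payment $x_S(v,c|h)$ to the seller. Flow payoffs are value times $p$ minus $x_B$, and $x_S$ minus cost times $p$. The mechanism is \emph{efficient} if $p$ always equals $p^*(v,c)=\mathbf 1\{v>c\}$. All mechanisms below are efficient.

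Let $f_h$ and $g_h$ be the priors if $h$ is empty, and otherwise the transition probabilities from the last reports in $h$. The symbol $\E_h$ denotes expectation over independent $\tilde v\sim f_h$ and $\tilde c\sim g_h$, with variables that carry no tilde held fixed.

\section{The institutional constraints}

Let $U_B(v|h)$ and $U_S(c|h)$ be the expected present values of payoffs after $h$ under truthful reporting, given the agent's own current type. The series defining them are assumed to converge, but need not be bounded across histories. If $T<\infty$, all continuation values are zero at histories of length $T$.

\subsection{Incentives and participation}

By the Markov property, a buyer of type $v$ who reports $w$ and is truthful afterwards obtains
\begin{equation}\label{e_dev}
U_B(w;v|h)=\E_h\Big[v\,p^*(w,\tilde c)-x_B(w,\tilde c|h)+\delta\sum_{z\in\V}f(z|v)\,U_B(z|h,w,\tilde c)\Big].
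\end{equation}
In particular $U_B(v;v|h)=U_B(v|h)$. The seller's payoff $U_S(d;c|h)$ from reporting $d$ is defined in the same way.

\begin{definition}
A mechanism is \emph{implementable} if, for all $h\in H$ and all types and reports, it is incentive compatible,
\[U_B(v|h)\ge U_B(w;v|h)\quad\text{and}\quad U_S(c|h)\ge U_S(d;c|h),\]
and individually rational, $U_B(v|h)\ge0$ and $U_S(c|h)\ge0$.
\end{definition}

\subsection{Budget balance}

Let $Y(h)$ be the expected present value of the efficient gains from trade after $h$. The expected present value of $x_B-x_S$ after $h$ is then
\begin{equation}\label{e_pi}
\Pi(h)=Y(h)-\E_h\big[U_B(\tilde v|h)+U_S(\tilde c|h)\big].
\end{equation}

\begin{definition}
A mechanism satisfies \emph{interim budget balance} if $\Pi(h)\ge0$ for all $h\in H$. It satisfies \emph{ex post budget balance} if $x_B=x_S$ at every history and pair of reports.
\end{definition}

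\section{Efficiency: the characterization}

The \emph{repeated VCG mechanism} ignores the history. When $v>c$ the buyer pays $b(v,c)$ and the seller receives $s(v,c)$, where
\[b(v,c)=\min\{w\in\V:w>c\},\qquad s(v,c)=\max\{d\in\C:d<v\}.\]
When $v<c$, both are zero. Its utilities and budget surplus carry the superscript $vcg$, and are bounded. Each agent faces a price that he or she cannot influence, which gives the following familiar properties.

\begin{lemma}\label{l_vcg}
In the repeated VCG mechanism, after every $h\in H$:
\begin{enumerate}
\item[(a)] truthful reporting is optimal among all strategies when the other agent is truthful;
\item[(b)] type $v_{i+1}$ loses nothing by reporting $v_i$ once, and type $c_j$ loses nothing by reporting $c_{j+1}$ once;
\item[(c)] $U_B^{vcg}(\cdot|h)$ is increasing and $U_S^{vcg}(\cdot|h)$ is decreasing.
\end{enumerate}
\end{lemma}

Lamba's \emph{min-max dynamic VCG mechanism} lowers these utilities until the worst type of each agent gets zero. By (c), its utilities are\footnote{Lamba subtracts the infimum over an agent's own type separately for each current type of the other agent. The proof of (c) also applies with the other agent's current type fixed, so the definitions agree. Equation \eqref{e_star} corresponds to his equations (8) and (9).}
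\[U_B^*(v|h)=U_B^{vcg}(v|h)-U_B^{vcg}(\underline v|h),\qquad U_S^*(c|h)=U_S^{vcg}(c|h)-U_S^{vcg}(\overline c|h).\]
By \eqref{e_pi}, its budget surplus is
\begin{equation}\label{e_star}
\Pi^*(h)=\Pi^{vcg}(h)+U_B^{vcg}(\underline v|h)+U_S^{vcg}(\overline c|h).
\end{equation}

\begin{theorem}[\citealp{lamba}]\label{t_main}
The following are equivalent.
\begin{enumerate}
\item[(i)] Some efficient, implementable mechanism satisfies ex post budget balance.
\item[(ii)] Some efficient, implementable mechanism satisfies interim budget balance.
\item[(iii)] $\Pi^*(h)\ge0$ for all $h\in H$.
\end{enumerate}
\end{theorem}

The necessity of (iii) rests on one lemma.

\begin{lemma}\label{l_compare}
Consider an efficient, incentive compatible mechanism. If $T=\infty$, suppose that $U_B$ and $U_S$ are bounded. Then, for every $h\in H$, the function $U_B(\cdot|h)-U_B^{vcg}(\cdot|h)$ is increasing and the function $U_S(\cdot|h)-U_S^{vcg}(\cdot|h)$ is decreasing.
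\end{lemma}

To see the idea, think of $U_B-U_B^{vcg}$ as the present value of the rebates that the buyer receives on VCG prices. By Lemma \ref{l_vcg}(b), a type can collect the current rebate of the type just below him at no other cost. If future rebates favor high types, he also expects more of them than the lower type does. So monotonicity tomorrow implies monotonicity today. The proof makes this quantitative, so that it works without a last period.

The boundedness hypothesis adds no assumption to the theorem. Participation bounds utilities from below, and interim budget balance then bounds them from above.

\section{Implementation}

Sufficiency is shown by a single price. Abbreviate
\[K(h)=U_B^{vcg}(\underline v|h),\qquad R(h)=\Pi^{vcg}(h).\]
After history $h$ and reports $(v,c)$, trade is efficient and the buyer pays the seller
\begin{equation}\label{e_price}
x(v,c|h)=b(v,c)+\big[K(h)-\delta K(h,v,c)\big]+\gamma(c|h),
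\end{equation}
where
\begin{equation}\label{e_gamma}
\gamma(c|h)=R(h)-\E_h\big[b(\tilde v,c)-s(\tilde v,c)+\delta R(h,\tilde v,c)\big].
\end{equation}

The first term of \eqref{e_price} is the VCG price. The second is a fee whose present value is $K(h)$ along every path of reports. It takes away the lowest buyer type's utility without affecting incentives. The third charges the seller for the news that her report conveys about the VCG budget. It has mean zero for the buyer, and it restores the seller's VCG incentives. The outcome is that the buyer obtains $U_B^*$ and the seller obtains $U_S^*+\Pi^*$.

\section{Conclusion}

Both halves of Theorem \ref{t_main} are comparisons with the repeated VCG mechanism. No feasible mechanism has flatter rents, and the price \eqref{e_price} has exactly the same slopes. Necessity uses only the incentive constraints between adjacent types, in one direction for each agent, while the price deters every reporting strategy. The argument relies on having a benchmark in which these adjacent constraints bind. It does not identify the best allocation when $\Pi^*$ is negative after some history.

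\section{Appendix}

Replacing $(v,c,x_B,x_S)$ by $(-c,-v,-x_S,-x_B)$ exchanges the two agents. It preserves the assumptions, the efficient rule and the VCG mechanism. It therefore suffices to prove the two lemmas for the buyer.

\subsection{Proof of Lemma \ref{l_vcg}}

Let $\beta(c)=\min\{w\in\V:w>c\}$, with $\min\emptyset=\infty$. The buyer gets the good, at price $\beta(c)$, exactly when his report is at least $\beta(c)$. His report has no effect on later prices. The truth earns him $(v-\beta(c))^+$ in each period, which is the most he can earn. This gives (a).

Reporting $v_i$ instead of $v_{i+1}$ changes the outcome only if $\beta(c)=v_{i+1}$, and then type $v_{i+1}$ earns zero either way. This gives (b).

Finally, let $\phi_n(z)$ be the expectation of $(z-\beta(c))^+$ over the seller's cost $n$ periods ahead. Each $\phi_n$ is increasing. By independence $U_B^{vcg}(\cdot|h)=\sum_n\delta^nP^n\phi_n$, summed over the remaining periods, so (c) follows from \eqref{e_fosd}. \qed

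\subsection{Proof of Lemma \ref{l_compare}}

Put $D=U_B-U_B^{vcg}$. Fix $h\in H$ and adjacent types $w=v_i$ and $v=v_{i+1}$. By \eqref{e_dev} and incentive compatibility,
\begin{align*}
U_B(v|h)-U_B(w|h)&\ge U_B(w;v|h)-U_B(w;w|h)\\
&=(v-w)\,\E_h\,p^*(w,\tilde c)+\delta\sum_z\big[f(z|v)-f(z|w)\big]\,\E_h\,U_B(z|h,w,\tilde c).
\end{align*}
For the VCG mechanism this holds with equality, by Lemma \ref{l_vcg}(b). Subtracting,
\begin{equation}\label{e_key}
D(v|h)-D(w|h)\ \ge\ \delta\sum_z\big[f(z|v)-f(z|w)\big]\,\E_h\,D(z|h,w,\tilde c).
\end{equation}

Say that $\psi:\V\to\mathbb R$ \emph{covers} a history $h$ if $D(\cdot|h)+\psi$ is increasing. The goal is to show that $0$ covers every history. I claim that
\[\text{if $\psi$ covers every one-period extension of $h$, then $\delta P\psi$ covers $h$.}\]
Indeed, in that case $z\mapsto\E_hD(z|h,w,\tilde c)+\psi(z)$ is increasing. By \eqref{e_fosd}, the right side of \eqref{e_key} is then at least $-\delta\big[(P\psi)(v)-(P\psi)(w)\big]$. This holds for each adjacent pair, which proves the claim.

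If $T<\infty$, then $0$ covers the histories of length $T$, and hence all histories by backward induction. If $T=\infty$, choose $L$ with $|D|\le L$. Then $\psi(v_i)=2Li$ covers every history. By the claim, so does $\delta^nP^n\psi$ for every $n$. These functions tend to $0$, and a limit of increasing functions is increasing. \qed

\subsection{Proof of Theorem \ref{t_main}}

\emph{(i) implies (ii).} Under ex post budget balance, $\Pi=0$.

\medskip\noindent
\emph{(ii) implies (iii).} Take a mechanism as in (ii). If $T=\infty$, then \eqref{e_pi} gives
\[\E_h\big[U_B(\tilde v|h)+U_S(\tilde c|h)\big]\le Y(h)\le\frac{(v_N-c_1)^+}{1-\delta}.\]
All utilities are non-negative, and each has weight at least the smallest prior or transition probability, which is positive. So $U_B$ and $U_S$ are bounded.

Thus Lemma \ref{l_compare} applies for every $T$. Together with $U_B(\underline v|h)\ge0$, it gives
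\[U_B(v|h)\ \ge\ U_B(v|h)-U_B(\underline v|h)\ \ge\ U_B^{vcg}(v|h)-U_B^{vcg}(\underline v|h)\ =\ U_B^*(v|h).\]
Likewise $U_S\ge U_S^*$. By \eqref{e_pi}, $\Pi^*(h)\ge\Pi(h)\ge0$.

\medskip\noindent
\emph{(iii) implies (i).} Let $x_B=x_S=x$, the price in \eqref{e_price}. Since $R$ is the present value of $b-s$,
\[R(h)=\E_h\big[b(\tilde v,\tilde c)-s(\tilde v,\tilde c)+\delta R(h,\tilde v,\tilde c)\big],\]
and so $\E_h\gamma(\tilde c|h)=0$. Averaging \eqref{e_price} over the other agent's report therefore gives, for all $h$, $v$ and $c$,
\begin{align*}
\E_h\,x(v,\tilde c|h)&=\E_h\big[b(v,\tilde c)+K(h)-\delta K(h,v,\tilde c)\big],\\
\E_h\,x(\tilde v,c|h)&=\E_h\big[s(\tilde v,c)+(K+R)(h)-\delta(K+R)(h,\tilde v,c)\big].
\end{align*}

Now start at any $h\in H$. Let one agent use an arbitrary strategy while the other is truthful. At each history $h'$ that is reached, and given all that the first agent knows, the other's report has law $g_{h'}$ or $f_{h'}$. So the two identities give the first agent's expected payment in every period. The terms in $K$ and $K+R$ telescope in the discounted sum. There is no remainder, because these functions are bounded, and vanish at length $T$ if $T<\infty$.

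Hence every strategy gives the buyer its expected VCG payoff minus $K(h)$, and gives the seller its expected VCG payoff plus $K(h)+R(h)$. By Lemma \ref{l_vcg}(a), truthful reporting is optimal for both. By Lemma \ref{l_vcg}(c) and \eqref{e_star},
\begin{align*}
U_B(v|h)&=U_B^{vcg}(v|h)-K(h)\ \ge\ 0,\\
U_S(c|h)&=U_S^{vcg}(c|h)+K(h)+R(h)\ \ge\ \Pi^*(h)\ \ge\ 0.
\end{align*}
The mechanism is thus implementable, and it satisfies ex post budget balance by construction. \qed

\subsection{The direction of stochastic dominance}\label{s_direction}

This example is not part of the proof. It shows that (ii) need not imply (iii) if a higher cost today makes a \emph{lower} cost more likely tomorrow. Let $T=2$, $\delta=\frac12$, $\V=\{1,5\}$ and $\C=\{0,4\}$, with
\[f(5)=\tfrac34,\quad g(0)=\tfrac12,\quad f(5|1)=f(5|5)=\tfrac15,\quad g(0|0)=\tfrac14,\quad g(0|4)=\tfrac34.\]
Under VCG, each agent earns $4$ at $(5,0)$ and nothing elsewhere. If $v=5$ has probability $q$ and $c=0$ has probability $r$, the expectation of $b-s$ is $q+r-5qr$. This is $-\frac58$ in period 1, and $\frac15$ in period 2 after any history. Also $U_B^{vcg}(1|\emptyset)=\frac15$ and $U_S^{vcg}(4|\emptyset)=\frac3{10}$. So \eqref{e_star} gives
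\[\Pi^*(\emptyset)=-\tfrac58+\tfrac1{10}+\tfrac15+\tfrac3{10}=-\tfrac1{40}.\]
Taking infima separately for each type of the other agent can only lower this number.

Now run VCG with initial fees of $\frac15$ for the buyer and $\frac3{10}$ for the seller, and change the seller's transfers as follows. If she first reports $0$, she pays a further $\frac1{15}$. If she first reports $4$, she pays a further $\frac1{10}$, and receives a bonus of $\frac4{15}$ in period 2 if she then reports $0$.

The bonus is worth $\frac1{10}$ to the initial type $4$, who therefore still gets zero. It is worth $\frac1{30}$ to the initial type $0$, who therefore loses $\frac1{15}$ under either report and keeps a positive utility. Falsely reporting $0$ costs type $4$ more than $1$ in period 1, and $\frac{16}5-\frac4{15}$ or more in period 2. The mechanism is thus implementable. Its surplus in period 2 is $0$ or $\frac15$, and $\Pi(\emptyset)=-\frac1{40}+\frac1{30}>0$.

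\end{document}
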